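\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbb{I}}

\begin{document}

\title{Exact Limits of the Bregman Divergence as a Measure of Purity in Nonextensive Formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\u{g}c\i, Arda and Sever [arXiv:cond-mat/0701745] compared a Werner
state with the singlet by means of the two nonextensive divergences. They
found that only the Csisz\'ar type is finite for $0<q<1$ and only the
Bregman type for $q>1$, and proposed to use each in its own range. The
Bregman type, however, can grow when both states are sent through the same
channel. In this paper we determine by how much, for arbitrary states and
all $q>0$. For a $d$-level system the largest factor is exactly
$(d-1)^{|q-1|}$ when $0<q<2$, and it is approached by Werner states. When
$q>2$ and $d\geq3$ no finite factor exists. For a qubit the divergence is
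monotone if and only if $0<q\leq2$ or $3\leq q\leq4$. The upper bound
comes from an integral formula which extends that of Frenkel. The same
formula gives, for $1<q\leq2$, a measure of purity which is always finite,
is monotone under all positive trace-preserving maps, and approximates the
Bregman divergence within the smallest possible factor.
\end{abstract}

\maketitle

\section{Introduction}

The nonextensive formalism is built on the entropy of Tsallis
\cite{Tsallis}, which for a density matrix $\rho$ and $k=1$ reads
\begin{equation}
S_q(\rho)=\frac{1-\Tr\rho^q}{q-1}.
\end{equation}
It tends to the von Neumann entropy as $q\to1$, and for independent systems
it obeys
\begin{equation}
S_q(\rho\otimes\sigma)=S_q(\rho)+S_q(\sigma)+(1-q)S_q(\rho)S_q(\sigma).
\end{equation}
The energy constraint may be imposed with ordinary or with escort averages
\cite{TMP}. The first choice leads to a divergence of Bregman type and the
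second to one of Csisz\'ar type \cite{AbeBagci}. Both have been used to
measure the purity of a state relative to a pure target
\cite{Abe,BAS1,BAS2}.

A measure of this kind should be finite. It should also not increase when
the state and the target undergo the same process, since no process makes
two states easier to tell apart. Ref.~\cite{BAS2} settles the first
requirement for Werner states. Our subject is the second requirement, for
all states.

The paper is arranged as follows. In Section II we derive an integral
formula for the Bregman divergence, use it to bound the failure of
monotonicity, show that the bound is optimal, and treat $q\geq2$.
Section III collects the results and their consequences for purity and for
the second law.

\section{Bregman Divergence versus Monotone Divergence}

\subsection{The two divergences}

Throughout, $q>0$ and all dimensions are finite and at least two. The
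divergences of Csisz\'ar and Bregman type \cite{Abe,Naudts} are
\begin{align}
I_q(\rho\|\sigma)&=\frac{\Tr\rho^q\sigma^{1-q}-1}{q-1},\\
D_q(\rho\|\sigma)&=\frac{\Tr\rho^q-q\Tr\rho\sigma^{q-1}}{q-1}+\Tr\sigma^q .
\label{D}
\end{align}
At $q=1$ both become the quantum relative entropy. We also apply
Eq.~(\ref{D}) to positive semidefinite matrices of arbitrary trace. For
$a,b\geq0$ put
\begin{equation}
f_q(a,b)=q\int_b^a(a-x)\,x^{q-2}\,dx\ \in[0,\infty].
\label{f}
\end{equation}
This function is homogeneous of degree $q$, and $f_q(0,b)=b^q$. For $a>0$,
$f_q(a,0)$ equals $a^q/(q-1)$ if $q>1$ and is infinite if $q\leq1$.

Let $a_i$ and $b_j$ be the eigenvalues of $\rho$ and $\sigma$, and let
$w_{ij}$ be the squared overlaps of their eigenvectors. The rows and
columns of $w$ sum to one, and the usual expansion \cite{NS} gives
\begin{equation}
D_q=\sum_{i,j}w_{ij}f_q(a_i,b_j),\qquad
I_q=\sum_{i,j}w_{ij}\,b_j^{1-q}f_q(a_i,b_j).
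\label{NS}
\end{equation}
Terms with $b_j=0$ are read as limits, which is the perturbative
prescription of Ref.~\cite{BAS2}. If the support of $\rho$ is not contained
in that of $\sigma$, some term has $w_{ij}>0$ and $a_i>0=b_j$. Then $I_q$
is finite exactly for $q<1$ and $D_q$ exactly for $q>1$. The alternative
found in Ref.~\cite{BAS2} therefore holds for every such pair of states.

The two divergences behave very differently under quantum channels. The
Csisz\'ar type is monotone for $0<q\leq2$ \cite{Petz}, and Abe and
Rajagopal derived the second law from this fact \cite{AR}. For the Bregman
type we define
\begin{equation}
\eta_q(d,d')=\sup\frac{D_q(\Lambda\rho\|\Lambda\sigma)}{D_q(\rho\|\sigma)} .
\label{eta}
\end{equation}
The supremum runs over positive trace-preserving linear maps $\Lambda$ from
$d\times d$ to $d'\times d'$ matrices, and over states with
$0<D_q(\rho\|\sigma)<\infty$. All our lower bounds use completely positive
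maps, so the results are the same if only channels are allowed.

To our knowledge the exact value for general $d$ was known only at two
indices. M\"uller-Hermes and Reeb proved that $\eta_1=1$ \cite{MHR}. At
$q=2$, where $D_2=\Tr(\rho-\sigma)^2$, it was found by P\'erez-Garc\'ia,
Wolf, Petz and Ruskai \cite{PWPR}. Lewin and Sabin proved monotonicity
under compressions for a class of Bregman divergences which contains $D_q$
with $0<q\leq2$ \cite{LS}. Pitrik and Virosztek showed that for $1<q\leq2$
it is jointly convex but not monotone \cite{PV}. Harremo\"es showed that,
for $d\geq3$, the only monotone Bregman divergences are multiples of the
relative entropy \cite{Har1}. He also studied two-level systems, including
the Tsallis family, and reduced the case of a classical bit to contractions
towards a point \cite{Har2}.

\subsection{An integral formula}

For a Hermitian matrix $Y$, let $Y_+$ be its positive part, $n_+(Y)$ the
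number of its positive eigenvalues, and $T_q(Y)=\Tr(Y_+)^q$. For $0<q<2$
define a measure on $\gamma\geq1$ by
\begin{equation}
d\mu_q(\gamma)=\frac{(\gamma-1)^{1-q}}{C_q\,\gamma^2}\,d\gamma,\qquad
C_q=\Gamma(q)\Gamma(2-q),
\end{equation}
and let $\mu_2$ be the unit mass at $\gamma=1$. We claim that for
$0<q\leq2$ and all $A,B\geq0$
\begin{equation}
D_q(A\|B)=\int\big[\gamma\,T_q(A-\gamma B)+T_q(B-\gamma A)\big]\,d\mu_q(\gamma).
\label{main}
\end{equation}

At $q=1$ this is the formula of Frenkel \cite{Frenkel}, in the form given
by Hirche and Tomamichel \cite{HT}. We shift both matrices by a multiple of
the identity, as Frenkel does, and count eigenvalues, as in the short proof
of his formula by Yoeli and Gour \cite{YG}. The additional ingredient is
the weight $t^{q-1}$ given to the shift. Representations of the relative
entropy have also been obtained from tracial joint spectral measures
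\cite{Hein,Schmitt}, which we do not need.

The case $q=2$ is immediate, so let $0<q<2$. Every integrand below is
nonnegative, and the order of integration may be changed even when the
result is infinite. Put $\beta(a,b)=a/b-1-\ln(a/b)$. For $t>0$ and $x>0$,
\begin{equation}
\beta(a+t,b+t)=\int_b^a\frac{a-x}{(x+t)^2}\,dx,\qquad
\int_0^\infty\frac{t^{q-1}\,dt}{(x+t)^2}=C_q\,x^{q-2}.
\end{equation}
Together with Eqs.~(\ref{f}) and (\ref{NS}), these give
\begin{equation}
D_q(A\|B)=\frac{q}{C_q}\int_0^\infty t^{q-1}
\sum_{i,j}w_{ij}\,\beta(a_i+t,b_j+t)\,dt .
\label{shift}
\end{equation}
Write $A_t=A+t\id$ and $B_t=B+t\id$, and let $m_l$ be the eigenvalues of
$B_t^{-1/2}A_tB_t^{-1/2}$. The sum in Eq.~(\ref{shift}) equals
\begin{equation}
\Tr(A_tB_t^{-1}-\id)-\ln\frac{\det A_t}{\det B_t}=\sum_l\beta(m_l,1).
\end{equation}
Integrating separately for $m>1$ and $m<1$, one checks that
\begin{equation}
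\beta(m,1)=\int_1^\infty\frac{\gamma-1}{\gamma^2}
\big[\gamma\,\mathbf{1}(m>\gamma)+\mathbf{1}(\gamma m<1)\big]\,d\gamma .
\label{count}
\end{equation}
By Sylvester's law of inertia, the number of $m_l$ above $\gamma$ is
$n_+(A_t-\gamma B_t)$, and the number below $1/\gamma$ is
$n_+(B_t-\gamma A_t)$. These two matrices have the form
$Y-(\gamma-1)t\id$, with $Y=A-\gamma B$ and $Y=B-\gamma A$ respectively.
A positive eigenvalue $y$ of $Y$ is counted as long as $t<y/(\gamma-1)$, so
\begin{equation}
q\int_0^\infty t^{q-1}\,n_+\big(Y-(\gamma-1)t\id\big)\,dt
=(\gamma-1)^{-q}\,T_q(Y).
\label{layer}
\end{equation}
Inserting Eqs.~(\ref{count}) and (\ref{layer}) into Eq.~(\ref{shift})
proves Eq.~(\ref{main}).

\subsection{A monotone divergence and the upper bound}

Let $\Lambda$ be any positive linear map. From $Y\leq Y_+$ we get
$\Lambda Y\leq\Lambda(Y_+)$. Weyl's monotonicity of eigenvalues then gives,
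as in Ref.~\cite{PWPR},
\begin{equation}
T_q(\Lambda Y)\leq\Tr\big(\Lambda(Y_+)\big)^q .
\label{weyl}
\end{equation}
For $0<q\leq2$, Eq.~(\ref{main}) turns this into
\begin{equation}
D_q(\Lambda A\|\Lambda B)\leq N_q(\Lambda)\,D_q(A\|B),\qquad
N_q(\Lambda)=\sup_{Z\geq0,\;Z\neq0}\frac{\Tr(\Lambda Z)^q}{\Tr Z^q}.
\label{cone}
\end{equation}
Since $D_q(0\|B)=\Tr B^q$, the constant $N_q(\Lambda)$ is the best one for
the given map when the traces of $A$ and $B$ are unrestricted.

To make use of normalization, we take the $q$th power outside the trace in
Eq.~(\ref{main}). With $E(Y)=\Tr Y_+$, define for $0<q\leq2$
\begin{equation}
M_q(\rho\|\sigma)=\int\big[\gamma\,E(\rho-\gamma\sigma)^q
+E(\sigma-\gamma\rho)^q\big]\,d\mu_q(\gamma).
\label{M}
\end{equation}
If $\Lambda$ is positive and trace preserving, Eq.~(\ref{weyl}) at $q=1$
says that $E(\Lambda Y)\leq E(Y)$. Hence
\begin{equation}
M_q(\Lambda\rho\|\Lambda\sigma)\leq M_q(\rho\|\sigma).
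\label{mono}
\end{equation}

For $\gamma\geq1$, the matrices $\rho-\gamma\sigma$ and $\sigma-\gamma\rho$
have trace $1-\gamma\leq0$. Each therefore has at most $d-1$ positive
eigenvalues. For $d-1$ nonnegative numbers, $\sum y_l^q$ lies between
$(\sum y_l)^q$ and $(d-1)^{1-q}(\sum y_l)^q$. Comparing Eqs.~(\ref{main})
and (\ref{M}), we obtain for all states in dimension $d$
\begin{align}
(d-1)^{1-q}M_q&\leq D_q\leq M_q &&(1\leq q\leq2),\label{s1}\\
M_q&\leq D_q\leq(d-1)^{1-q}M_q &&(0<q\leq1).\label{s2}
\end{align}
In particular $M_q=D_q$ for a qubit. We now apply the right inequality to
the output states, then Eq.~(\ref{mono}), and then the left inequality to
the input states. The result is
\begin{equation}
\eta_q(d,d')\leq
\begin{cases}(d'-1)^{1-q},&0<q\leq1,\\ (d-1)^{q-1},&1\leq q\leq2.\end{cases}
\label{upper}
\end{equation}

\subsection{Werner states}

Let $\Pi$ be a pure state in dimension $d$, and put
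\begin{equation}
\rho_F=F\,\Pi+\frac{1-F}{d-1}(\id-\Pi),\qquad 0\leq F\leq1 .
\end{equation}
For $d=4$ and $\Pi$ the singlet, $\rho_F$ is the Werner state
\cite{Werner}, and $\rho_{1-\epsilon}$ is the perturbed reference state of
Ref.~\cite{BAS2}. The measurement $\{\Pi,\id-\Pi\}$ sends $\rho_F$ to the
two-level state $\mathrm{diag}(F,1-F)$. The channel which prepares $\Pi$ or
$(\id-\Pi)/(d-1)$ according to the outcome sends it back. By
Eq.~(\ref{mono}), $M_q$ has the same value on the Werner pair and on the
two-level pair, where it equals $D_q$. Thus
\begin{align}
M_q(\rho_F\|\rho_{F'})&=f_q(F,F')+f_q(1-F,1-F'),\label{WM}\\
D_q(\rho_F\|\rho_{F'})&=f_q(F,F')+(d-1)^{1-q}f_q(1-F,1-F').\label{WD}
\end{align}

Let $1<q<2$, $F'=1$ and $F=1-\delta$. Then $f_q(F,1)=O(\delta^2)$, while
$f_q(\delta,0)=\delta^q/(q-1)$. The measurement takes $D_q$ from the value
(\ref{WD}) to the value (\ref{WM}), and the ratio tends to $(d-1)^{q-1}$ as
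$\delta\to0$. If $d'=d$, we may record the two outcomes as $\Pi$ and a pure
state orthogonal to it. The channel then leaves the reference state fixed.

Let $0<q<1$, fix $F<1$ and put $F'=1-\epsilon$. Embed the two-level pair in
dimension $d$, measure the first level against its complement, and prepare
the Werner pair in dimension $d'$. This takes $D_q$ from the value
(\ref{WM}) to the value (\ref{WD}) with $d'$ in place of $d$. As
$\epsilon\to0$, $f_q(1-F,\epsilon)$ diverges and $f_q(F,F')$ stays bounded,
so the ratio tends to $(d'-1)^{1-q}$.

At $q=1$ the same measurement gives the ratio one. Hence Eq.~(\ref{upper})
is an equality for all $0<q<2$.

\subsection{The range $q\geq2$}

For completeness we recall the argument of Ref.~\cite{PWPR} at $q=2$. Let
$X=\rho-\sigma$ have $l$ positive eigenvalues, with sum $y$. Then
$\Tr X^2\geq y^2[1/l+1/(d-l)]$ and $\Tr(\Lambda X)^2\leq2y^2$. Both are
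equalities if $X\propto P/l-(\id-P)/(d-l)$, with $P$ a projector of rank
$l$, and $\Lambda$ measures $P$. Maximizing over $l$ gives
$\eta_2=2\lfloor d^2/4\rfloor/d$.

Now let $q>2$ and $d\geq3$. On three levels, and for $0<\epsilon<1/3$, take
\begin{equation}
\sigma=\mathrm{diag}(1-2\epsilon,\epsilon,\epsilon),\qquad
\rho=\mathrm{diag}(1-2\epsilon,2\epsilon,0).
\end{equation}
Let $\Lambda$ measure the level, move the second level to the first, and
move the first to the second with probability $\epsilon/(1-2\epsilon)$.
Then $\Lambda\sigma=\sigma$ and
$\Lambda\rho=\mathrm{diag}(1-\epsilon,\epsilon,0)$, so that
\begin{equation}
D_q(\rho\|\sigma)=[f_q(2,1)+1]\,\epsilon^q,\qquad
D_q(\Lambda\rho\|\sigma)\geq f_q(1-\epsilon,1-2\epsilon)
\geq\frac q2(1-2\epsilon)^{q-2}\epsilon^2 .
\label{blow}
\end{equation}
The ratio diverges as $\epsilon\to0$. The lower bound involves only the
first level, so it survives if all other output levels are merged. Hence
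$\eta_q(d,d')=\infty$ for every $d'\geq2$.

This cannot happen when the reference state is a pure state
$\Pi=|\psi\rangle\langle\psi|$. Let $q\geq2$. For $0\leq a,b\leq1$,
Eq.~(\ref{f}) gives
\begin{equation}
f_q(a,b)\leq\frac q2(a-b)^2,\qquad f_q(a,1)\geq(1-a)^2 .
\label{fb}
\end{equation}
The second bound follows on substituting $x=a+(1-a)s\geq s$. Put
$X=\Pi-\rho$, $\delta=\langle\psi|X|\psi\rangle$ and
$|\xi\rangle=(\id-\Pi)X|\psi\rangle$. The matrix $X$ has at most one
positive eigenvalue, so its largest eigenvalue is $y=E(X)$. Its block on
the complement of $\psi$ is negative semidefinite. Replacing that block by
zero raises $y$ to a number $\tilde y$ with
$\tilde y^2-\delta\tilde y=\|\xi\|^2$. By Eqs.~(\ref{NS}) and (\ref{fb}),
\begin{equation}
D_q(\rho\|\Pi)\geq\|X\psi\|^2=\delta^2-\delta\tilde y+\tilde y^2\geq\frac34y^2,
\qquad
D_q(\Lambda\rho\|\Lambda\Pi)\leq\frac q2\Tr(\Lambda X)^2\leq qy^2 .
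\end{equation}
Therefore, in all dimensions,
\begin{equation}
D_q(\Lambda\rho\|\Lambda\Pi)\leq\frac{4q}{3}\,D_q(\rho\|\Pi)\qquad(q\geq2).
\label{pure}
\end{equation}

\subsection{Qubits}

For $d=d'=2$, Eq.~(\ref{upper}) gives monotonicity when $0<q\leq2$. We now
treat $q>2$. Here $D_q$ is continuous, so we may assume that all input and
output states are positive definite. To arrange this, mix the states and
the output of the map with a small multiple of $\id/2$.

Write $\sigma=(\id+\mathbf r\cdot\boldsymbol\tau)/2$ and
$X=\rho-\sigma=\mathbf v\cdot\boldsymbol\tau/2$, where $\boldsymbol\tau$
denotes the Pauli matrices, and let $r=|\mathbf r|$. The gradient of
$\Tr\sigma^q/(q-1)$ with respect to $\mathbf r$ is
$q2^{-q}\chi(r)\mathbf r$, where
\begin{equation}
\chi(r)=\frac{(1+r)^{q-1}-(1-r)^{q-1}}{(q-1)r}=\int_0^1h(ur)\,du,\qquad
h(r)=(1+r)^{q-2}+(1-r)^{q-2}.
\label{chi}
\end{equation}
Since $\chi$ is even and analytic on $(-1,1)$, we may write
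$\chi(r)=\phi(r^2)$ with $\phi$ smooth. Put $a=|\mathbf v|^2$,
$c=\mathbf r\cdot\mathbf v$ and $x=r^2$. Taylor's formula gives
\begin{equation}
D_q(\rho\|\sigma)=q2^{-q}\int_0^1(1-u)\,G(\mathbf r+u\mathbf v,\mathbf v)\,du,
\qquad G(\mathbf r,\mathbf v)=a\phi(x)+2c^2\phi'(x).
\label{taylor}
\end{equation}
So $D_q$ is monotone if $G$ is, and the converse follows by taking
$\mathbf v$ small. As a quadratic form in $\mathbf v$, $G$ has the
eigenvalues $\chi(r)$ and $h(r)$, which lie between positive constants.
Since $\Lambda$ does not increase $|\mathbf v|=\|X\|_1$, the constant
$\eta_q(2,2)$ is finite.

Following Alberti and Uhlmann \cite{AU}, we describe a qubit pair by the
trace norms of its linear combinations. For real $s$,
\begin{equation}
\|X-s\sigma\|_1^2=s^2+\max\{p(s),0\},\qquad
p(s)=|\mathbf v-s\mathbf r|^2-s^2=a-2cs-(1-x)s^2 .
\label{p}
\end{equation}
We regard $G$ as a function of the polynomial $p$. Its derivative at $p$ is
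the linear functional $L$ on quadratic polynomials given by
\begin{equation}
L(1)=\phi>0,\qquad L(s)=-2c\phi',\qquad L(s^2)=a\phi'+2c^2\phi''.
\end{equation}
Two quantities will decide its sign:
\begin{align}
\Delta&=L(1)L(s^2)-L(s)^2=a\phi\phi'+c^2(2\phi\phi''-4\phi'^2),\\
L(p)&=a[\phi-(1-x)\phi']+c^2[4\phi'-2(1-x)\phi''].
\end{align}
Both are affine in $c^2$, which ranges over $[0,ax]$. Using
$\chi'=2r\phi'$ and $\chi''=2\phi'+4x\phi''$, we find at the two ends
\begin{align}
c^2=0:&\quad\Delta=a\phi\phi',
&L(p)&=-a\,\frac{d}{dx}\big[(1-x)\phi\big],\label{e0}\\
c^2=ax:&\quad\Delta=-\frac a2\chi^3\Big(\frac1\chi\Big)'',
&L(p)&=-\frac a2\big[(1-r^2)\chi\big]''.\label{e1}
\end{align}

\emph{A sufficient condition.} Suppose that $1/\chi$ and $(1-r^2)\chi$ are
concave on $(-1,1)$. Being even, they are nonincreasing on $[0,1)$. By
Eqs.~(\ref{e0}) and (\ref{e1}), $\Delta\geq0$ and $L(p)\geq0$ for every
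pair. The first inequality says that $L$ is nonnegative on squares of
linear polynomials. If $a>0$, the set $\{p\geq0\}$ is a compact interval of
positive length. By the theorem of Luk\'acs (Ref.~\cite{Szego}, Theorem
1.21.1), a quadratic which is nonnegative on this interval is a square plus
a nonnegative multiple of $p$. Hence $L$ is nonnegative on all such
quadratics.

Let $X\neq0$, and let $\tilde p$ be the polynomial of the pair
$(\Lambda\sigma,\Lambda X)$. Since $\Lambda$ contracts the trace norm,
Eq.~(\ref{p}) gives $\max\{\tilde p,0\}\leq\max\{p,0\}$. Consider
$p_\lambda=(1-\lambda)p+\lambda\tilde p$ for $0\leq\lambda<1$. Its
coefficients satisfy $a>0$, $x<1$ and $c^2\leq ax$, because Gram matrices
form a convex set. If $\tilde p(s)>p(s)$ at some $s$, then
$\tilde p(s)\leq0$, and so $p_\lambda(s)<0$. Thus $p-\tilde p\geq0$ on
$\{p_\lambda\geq0\}$. With $L_\lambda$ the derivative of $G$ at
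$p_\lambda$,
\begin{equation}
\frac{d}{d\lambda}G(p_\lambda)=-L_\lambda(p-\tilde p)\leq0 .
\end{equation}
Therefore $G(\tilde p)\leq G(p)$, and $D_q$ is monotone.

\emph{A necessary condition.} Suppose that $1/\chi$ is not concave. By
Eq.~(\ref{e1}) and continuity, $\Delta<0$ for some linearly independent
$\mathbf r$ and $\mathbf v$. Put $s_0=L(s)/L(1)$, so that
$L((s-s_0)^2)=\Delta/L(1)<0$. Let $\mathbf e$ be a unit vector in the plane
of $\mathbf r$ and $\mathbf v$ which is orthogonal to
$\mathbf v-s_0\mathbf r$. Then $\mathbf e\cdot\mathbf r\neq0$. Apply the
dephasing channel about the axis $\mathbf v-s_0\mathbf r$ which multiplies
transverse components by $\sqrt{1-\epsilon}$. It replaces $p$ by
\begin{equation}
p-\epsilon\,(\mathbf e\cdot\mathbf r)^2(s-s_0)^2 .
\end{equation}
For small $\epsilon>0$ this increases $G$, so $D_q$ is not monotone.

\emph{Concavity of $1/\chi$.} Put $n=q-1$ and $J(r)=(1+r)^n-(1-r)^n$. For
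$0<r<1$,
\begin{equation}
\Big(\frac1\chi\Big)''=-\frac{nW}{J^3},\qquad W=2JJ'+rJJ''-2rJ'^2 .
\end{equation}
Substitute $1\pm r=Re^{\pm t}$, so that $r=R\sinh t$ with $t>0$. Then
\begin{equation}
W=4nR^{2n-1}\big[2\sinh nt\,\cosh(n-1)t
+(n-1)\sinh t\,\sinh nt\,\sinh(n-2)t-2n\sinh t\,\cosh^2(n-1)t\big].
\end{equation}
With $k=2q-4>0$, the product formulas for hyperbolic functions reduce this
to
\begin{equation}
W=nkR^{2n-1}\sinh t\;H(k),\qquad
H(k)=4\coth t\,\frac{\sinh kt}{k}-\cosh kt-\cosh2t-2 .
\end{equation}
Direct substitution gives $H(2)=0$ and $H(4)=\cosh2t-1>0$.

For fixed $t$ and $j\geq1$, the coefficient of $k^{2j}$ in $H$ has the sign
of $4t\coth t-(2j+1)$. It is positive for $j=1$, nonnegative up to some
$j=j_0$, and negative afterwards. Hence $k^{-2j_0}H'(k)$ is strictly
decreasing, and $H'$ changes sign at most once, from positive to negative.
Since $H(4)>H(2)=0$, it follows that $H<0$ for $0<k<2$ and $H\geq0$ for
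$2\leq k\leq4$. For $k>4$ we have $H\sim(4/k-1)e^{kt}/2<0$ as $t\to\infty$.
Thus, among $q>2$, the function $1/\chi$ is concave exactly when
$3\leq q\leq4$.

\emph{Concavity of $(1-r^2)\chi$.} Let $3\leq q\leq4$ and $0\leq r<1$. The
function $h$ is even and convex, so Eq.~(\ref{chi}) gives $\chi\geq2$ and
$\chi'\geq0$. Also
\begin{equation}
h''(r)=(q-2)(q-3)\big[(1+r)^{q-4}+(1-r)^{q-4}\big]\leq\frac4{1-r},
\end{equation}
and hence $\chi''(r)=\int_0^1u^2h''(ur)\,du\leq4/[3(1-r)]$. It follows that
\begin{equation}
\big[(1-r^2)\chi\big]''=(1-r^2)\chi''-4r\chi'-2\chi\leq\frac83-4<0 .
\end{equation}
The sufficient condition therefore holds for $3\leq q\leq4$, and the
necessary condition fails for every other $q>2$.

\section{Results and Discussions}

We have determined the largest factor by which a channel, or any positive
trace-preserving map, can increase the Bregman divergence:
\begin{equation}
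\boxed{\;\eta_q(d,d')=
\begin{cases}
(d'-1)^{1-q},&0<q\leq1,\\
(d-1)^{q-1},&1\leq q<2,\\
2\lfloor d^2/4\rfloor/d,&q=2,\\
\infty,&q>2,\ d\geq3.
\end{cases}\;}
\label{result}
\end{equation}
The values at $q=1$ and $q=2$ are those of Refs.~\cite{MHR} and
\cite{PWPR}. For $d\geq3$ the constant is discontinuous at $q=2$, so the
Hilbert--Schmidt value does not describe the neighbouring indices. For a
qubit, $\eta_q(2,2)$ is always finite, and
\begin{equation}
\boxed{\;\eta_q(2,2)=1\quad\text{if and only if}\quad
0<q\leq2\ \text{ or }\ 3\leq q\leq4.\;}
\end{equation}
At every other index a dephasing channel already increases the divergence.
We have not computed $\eta_q(2,2)$ at those indices, nor $\eta_q(2,d')$ for
$q>2$ and $d'\geq3$.

These results give the exact scope of the proposal of Ref.~\cite{BAS2}. For
$q>1$, Eq.~(\ref{WD}) with $d=4$ and $F'=1$ is the value obtained there,
\begin{equation}
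D_q(\rho_F\|\Pi)=\frac{F^q+3^{1-q}(1-F)^q-qF+q-1}{q-1}.
\end{equation}
For $1<q<2$, a channel which fixes the singlet can raise this value by a
factor arbitrarily close to $3^{q-1}$, and no pair of two-qubit states
admits a larger factor. For $q\geq2$ and a pure target, the factor is at
most $4q/3$ by Eq.~(\ref{pure}). For $q>2$ and mixed targets it is
unbounded.

For $1<q\leq2$ the defect is removed by using $M_q$. It is monotone, and it
vanishes only for $\rho=\sigma$. It never exceeds $q/(q-1)$, its value on
two orthogonal pure states, because $E\leq1$ in Eq.~(\ref{M}). It assigns
to the Werner state the value
\begin{equation}
M_q(\rho_F\|\Pi)=\frac{F^q+(1-F)^q-qF+q-1}{q-1}.
\end{equation}
By Eqs.~(\ref{mono}) and (\ref{s1}), this is the largest Bregman divergence
that any channel can produce from the pair, and the measurement of $\Pi$
attains it. Moreover, if a monotone quantity $M$ satisfies
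$c_1M\leq D_q\leq c_2M$ in dimension $d$ with $c_1>0$, then
$c_2/c_1\geq\eta_q(d,d)$. For $0<q<2$, no monotone quantity therefore
approximates $D_q$ more closely than $M_q$ does in Eqs.~(\ref{s1}) and
(\ref{s2}). For $q>2$ and $d\geq3$, none approximates it within any
constant factor.

Finally, consider the free energy of the ordinary constraint,
$\mathcal F(\rho)=\Tr\rho\hat H-\Theta S_q(\rho)$, at temperature
$\Theta>0$. Let $\sigma$ satisfy the equilibrium condition
$\hat H+\Theta q\sigma^{q-1}/(q-1)\propto\id$, with $q\neq1$. Then
$\mathcal F(\rho)-\mathcal F(\sigma)=\Theta D_q(\rho\|\sigma)$, and every
process with $\Lambda\sigma=\sigma$ obeys
\begin{equation}
\mathcal F(\Lambda\rho)-\mathcal F(\sigma)\leq(d-1)^{|q-1|}
\big[\mathcal F(\rho)-\mathcal F(\sigma)\big]\qquad(0<q\leq2).
\end{equation}
Our extremal examples for $1<q<2$ and $q>2$ fix the reference state. The
factor is thus optimal for $1<q<2$, and no factor independent of $\hat H$
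exists for $q>2$ and $d\geq3$. The interval $(0,2]$, in which Abe and
Rajagopal established the second law for the escort constraint \cite{AR},
is therefore exactly the interval in which the ordinary constraint obeys it
up to a factor depending only on $q$ and the dimension.

\end{document}
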